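\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\betaeff}{\beta_{\operatorname{eff}}}
\newcommand{\bulk}{{\operatorname{bulk}}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}

\title{Point defects and the two-point function\\ of the two dimensional Villain model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Park and Wu that the two-point function of the two dimensional Villain model at low temperature is asymptotic to a constant times a power of the distance. The spins enter the dual Discrete Gaussian model as two point defects. We follow them through a renormalisation group built from conditional expectations and controlled in a weighted supremum norm. The proof also gives a polynomial error term and an effective temperature that does not depend on the charge.
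\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

The Villain model \cite{Vil} in a finite box of the square lattice, with inverse temperature $\beta$ and free boundary condition, is the law of angles $\theta_x\in[0,2\pi)$ with density proportional to
\[
 \prod_{x\sim y}\ \sum_{m\in2\pi\Z}e^{-\frac\beta2(\theta_x-\theta_y-m)^2},
\]
where each edge of the box appears once. For $n\in\Z$, the expectation of $e^{in(\theta_x-\theta_y)}$ is non-decreasing in the box. This is a standard consequence of Ginibre's inequality \cite{Gin}, and it also follows from \cite[Proposition~4.3]{RSD} applied to \eqref{eq:dual} below. Hence the limit
\[
 G(x,y)=\E^{\rm Vil}_{\beta,\Z^2}\big[e^{in(\theta_x-\theta_y)}\big]
\]
exists along every exhausting sequence of boxes, and it depends on $x,y$ only through $x-y$.

Berezinskii \cite{Ber} and Kosterlitz and Thouless \cite{KT} predicted that $G$ obeys a power law at low temperature, with an exponent given by spin wave theory at a renormalised temperature. McBryan and Spencer \cite{MS} proved a polynomial upper bound, and Fr\"ohlich and Spencer \cite{FS} proved a polynomial lower bound. The sharp asymptotics were recently obtained by Park and Wu \cite[Theorem~1.1]{PW}. The purpose of this paper is to give a much shorter proof of their theorem, in the following form.

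\begin{theorem}\label{thm:main}
There is an absolute constant $\beta_0$ such that for each $\beta\ge\beta_0$ there exists $\betaeff$, with $|\betaeff-\beta|\le\beta e^{-\beta/2}$, for which the following holds. If $n\in\Z\setminus\{0\}$ and $\beta\ge\beta_0n^2$, then there is $C(\beta,n)>0$ such that, as $|x-y|\to\infty$,
\begin{equation}
 \E^{\rm Vil}_{\beta,\Z^2}\big[e^{in(\theta_x-\theta_y)}\big]
 =C(\beta,n)\,|x-y|^{-\frac{n^2}{2\pi\betaeff}}\Big(1+O\big(|x-y|^{-1/2}\big)\Big).
\end{equation}
\end{theorem}

This contains the statement of \cite{PW}, in which the error is $O(1/\log|x-y|)$ and $\betaeff$ is allowed to depend on $n$. No renormalisation group (RG) estimate is imported. Apart from the monotonicity above, we quote two textbook facts from discrete potential theory, stated in \eqref{eq:pot} and \eqref{eq:mean}.

\subsection{Related works}

Other proofs of the existence of the transition are given in \cite{AHPS,vEL}, and Garban and Sep\'ulveda \cite{GS} showed that vortices change the exponent. For the Coulomb gas at small activity, RG flows were constructed by Dimock and Hurd \cite{DH} and by Falco \cite{Fal}, who also treated insertions of fractional charges. Bauerschmidt, Park and Rodriguez \cite{BPR1,BPR2} extended this method to the high temperature Discrete Gaussian model, which is dual to our model.

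The proof in \cite{PW} starts from the bulk flow of \cite{BPR1}. It constructs a second flow for an observable supported on a line from $x$ to $y$, which is marginal. It then compares straight, rectangular and $\sqcup$-shaped paths to show that the energy of the line cancels.

A preprint of OpenAI \cite{OAI} shows that the low temperature Villain and XY spin fields in a square converge to imaginary multiplicative chaos. It uses a finite-range RG in which inserted spins appear as marked local terms. As explained in \cite{PW}, its pointwise estimates concern distances comparable to the size of the box and do not imply Theorem~\ref{thm:main}.

\subsection{Overview of the method}

Duality writes $G$ as a ratio of two partition functions of integer heights, the numerator having a mismatch of size $n$ along a path from $x$ to $y$ (Section~\ref{sec:func}). Three features keep the analysis short.

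\emph{The path is invisible.} In a square containing neither $x$ nor $y$, the mismatch can be removed by an integer change of the heights. Our RG map commutes with such changes, so at each scale only boundedly many blocks contribute to the ratio. The power law comes from a Gaussian energy, and these blocks supply the constant in front of it.

\emph{A supremum norm suffices.} After one integration step, the remaining field is harmonic and acts on a small polymer as a small Cameron--Martin shift. Expanding the Cameron--Martin density gives a Taylor expansion of the integrated activity, with no smoothness assumption on the activity itself. The constant part of the field is also a small shift, because it can be reduced modulo the spacing of the heights, which is of order $\beta^{-1/2}$. Thus we need neither derivative norms nor a decomposition into charges (Lemma~\ref{lem:loc}).

\emph{There is one RG coordinate.} The marginal term is left inside the polymer activity, so there is no effective potential, and the RG map is the single formula \eqref{eq:map}.

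Part I (Sections~\ref{sec:spaces}--\ref{sec:bulk}) constructs the map and tunes the bulk flow. Part II (Sections~\ref{sec:obs}--\ref{sec:final}) adds the defects and the boundary, and proves the theorem.

\subsection{Relation to earlier RG constructions}

Our closest methodological source is Shen's work on the dipole gas \cite{Shen}. From it we take the use of conditional expectations in nested neighbourhoods in place of a covariance decomposition, the form of the marginal term, and the regulator. Shen traces conditional integration back to \cite{FS}. Polymer activities, small and large sets, and the tuning of the stiffness belong to the Brydges--Yau method \cite{BY,Bry}. Assigning each small polymer to a single block follows \cite{ABKM}, and the nested interval argument goes back to Bleher and Sinai \cite{BS}. The first step makes the activity exponentially small, as in \cite{BPR1}; we carry it out by the complex translation of \cite{MS}.

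Expanding around a vortex configuration is classical \cite{JKKN,FS}, and local treatments of insertions appear in \cite{Fal,OAI}. What we believe to be new is the use of Lemma~\ref{lem:loc} to close the RG in a supremum norm, together with the gauge invariant map of Section~\ref{sec:map}. These rely on $\beta$ being large and say nothing near the transition.

\subsection{Basic Notations}

We identify the \emph{dual} lattice with $\Z^2$ and call its vertices sites, so that spins sit on plaquettes. Let $Q_r(z)$ be the set of sites within $\ell^\infty$-distance $r$ of $z$. A plaquette or edge lies in a set if all its vertices do. For a 1-form $v$, that is, an antisymmetric function on oriented edges, $dv(x)$ is its circulation around the plaquette $x$. We write $\norm v$ for its $\ell^2$ norm, with each edge counted once, and $\norm v_S$ for the norm over the edges in $S$.

Constants $C$ and $O(\cdot)$ are absolute. Constants $C_L$ and $O_L(\cdot)$ may depend on the parameter $L$ and on nothing else.

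\subsubsection{Block structure}

Let $L$ be odd. For $j\ge1$, the $j$-blocks are the translates of $Q_{L^j/2}(0)$ by $L^j\Z^2$. Let $\bar\Lambda_N$ be the $N$-block centred at $0$, and let $\Lambda_N$ be $\bar\Lambda_N$ with its outermost layer of sites removed. We work either with $\Lambda=\Lambda_N$ and $\bar\Lambda=\bar\Lambda_N$, or with $\Lambda=\bar\Lambda=\Z^2$. A \emph{field} is a real function on $\Z^2$ that vanishes outside $\Lambda$.

A $j$-polymer $X$ is a finite union of $j$-blocks in $\bar\Lambda$, and $|X|$ is its number of blocks. Blocks are adjacent if they share a side or a corner, which defines connected components. A connected polymer is \emph{small} if $|X|\le16$, and \emph{large} otherwise. We set
\[
 X^{(k)}=\{z:\operatorname{dist}_\infty(z,X)\le kL^j/8\},\qquad k=1,2,3.
\]
Distinct components of a polymer have disjoint neighbourhoods of this kind. For a $j$-block $b$ with centre $z$, let $b^*=Q_{20L^j}(z)$ and $b^{**}=Q_{40L^j}(z)$. Then $X^{(3)}\subset b^*$ for every small $X\supset b$. Finally, for a block $B$ of any scale,
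\[
 m_B(v)=\tfrac14\sum_{z\in B}\sum_{e\ni z}v(e)^2 .
\]

\subsubsection{Choice of parameters}

We take $\kappa=1/10$. Next $L$ is a sufficiently large absolute constant, $A=A(L)$ is fixed in the proof of Proposition~\ref{prop:step}, and $\beta_0$ is sufficiently large depending on $L$. Given $\beta\ge\beta_0n^2$, put
\begin{equation}\label{eq:par}
 \eps_j=e^{-\beta/2}L^{-(j-1)/2},\qquad s\in[-\eps_1,\eps_1],\qquad p=\big(\beta(1-s)\big)^{-1/2}.
\end{equation}
In particular $p\le p|n|\le L^{-2}$. The parameter $s$ is chosen in Proposition~\ref{prop:tune}, and then $\betaeff=p^{-2}$. A function $F$ of the field is \emph{periodic} if $F(\psi+p)=F(\psi)$, and \emph{even} if $F(-\psi)=F(\psi)$.

\section{Functional integral form of the correlation}\label{sec:func}

\subsection{Duality}

Fix distinct plaquettes $x,y$ and a finitely supported integer valued 1-form $\eta_{xy}$ with $d\eta_{xy}=n(\delta_x-\delta_y)$. For instance, it may equal $\pm n$ on the edges crossed by a path from $x$ to $y$. Let $G_N(x,y)$ be the two-point function in the box formed by the plaquettes of $\bar\Lambda_N$.

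\begin{lemma}
For $N$ large,
\begin{equation}\label{eq:dual}
 G_N(x,y)=\frac{Z_N(\eta_{xy})}{Z_N(0)},\qquad
 Z_N(\eta)=\sum_{k\in\Z^{\Lambda_N}}e^{-\frac1{2\beta}\norm{\nabla k+\eta}^2}.
\end{equation}
\end{lemma}
\begin{proof}
The edge weight at angle difference $t$ is proportional to $\sum_{w\in\Z}e^{-w^2/2\beta}e^{iwt}$. Integrating out the angles leaves a sum over integer currents with divergence $n(\delta_x-\delta_y)$ in the numerator and $0$ in the denominator. A quarter turn maps these to the integer 1-forms that are supported on edges touching $\Lambda_N$ and have circulation $d\eta$. Each such form equals $\eta+\nabla k$ for a unique $k\in\Z^{\Lambda_N}$.
\end{proof}

\subsection{Vortex background}

An \emph{environment} is a pair $(\Lambda,\eta)$ of the form $(\Lambda_N,\eta_{xy})$, $(\Lambda_N,0)$ or $(\Z^2,0)$. The last one is called the \emph{bulk}. A \emph{vortex} is a plaquette with $d\eta\ne0$. We write
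\[
 \nabla^\eta\psi=\nabla\psi+p\eta ,
\]
and let the \emph{background} $u$ be the field that minimises $\norm{\nabla^\eta u}$. Thus $u=0$ when $\eta=0$, and in every case $\nabla^\eta u$ is divergence free at the sites of $\Lambda$.

The potential kernel $\mathfrak a$ of the square lattice satisfies $\mathfrak a(0)=0$, $\sum_{x'\sim x}(\mathfrak a(x')-\mathfrak a(x))=4\delta_0(x)$ and
\begin{equation}\label{eq:pot}
 \mathfrak a(x)=\tfrac2\pi\log|x|+\const+O(|x|^{-2}),
\end{equation}
see \cite[Theorem~4.4.4]{LL}. A quarter turn of $\frac14\nabla\mathfrak a(\cdot-x)$ gives a divergence free 1-form $\alpha_x$ with $d\alpha_x=\delta_x$. By \eqref{eq:pot} and summation by parts,
\begin{equation}\label{eq:alpha}
 |\alpha_x(e)|\le\frac C{\operatorname{dist}(e,x)},\qquad
 \norm{\alpha_x-\alpha_y}^2=\frac{\mathfrak a(x-y)}2=\frac1\pi\log|x-y|+\const+O(|x-y|^{-2}).
\end{equation}

\begin{lemma}\label{lem:back}
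In the environment $(\Lambda_N,\eta_{xy})$, we have $\nabla^\eta u\to pn(\alpha_x-\alpha_y)$ in $\ell^2$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The form $\nabla^\eta u$ is the component of $p\eta$ orthogonal to the gradients of functions supported in $\Lambda_N$. These subspaces increase with $N$, so $\nabla^\eta u$ converges in $\ell^2$, and the limit is divergence free with circulation $p\,d\eta$. Its difference from $pn(\alpha_x-\alpha_y)$ has no divergence and no circulation. The two components of this difference are therefore square summable harmonic functions, and so they vanish.
\end{proof}

From now on, in finite volume we only consider scales $j\le N-1$, and we take $N$ so large that
\begin{equation}\label{eq:Nlarge}
 \operatorname{supp}\eta\subset Q_{L^N/10}(0),\qquad
 \Big\|\nabla^\eta u-p\sum_{w}d\eta(w)\,\alpha_w\Big\|\le p ,
\end{equation}
where $w$ runs over plaquettes. In particular, $|\nabla^\eta u|\le Cp|n|\le1$ on every edge.

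\subsection{Reformulation as a Gaussian integral}

Let $D$ be a finite set of sites. Whenever $D$ is used as a domain of integration, it is understood to be intersected with $\Lambda$. Let $H_D$ be the Euclidean space of gradients of functions supported in $D$. Let $\zeta_D$ be the Gaussian free field in $D$ with zero boundary values, so that $\nabla\zeta_D$ is a standard Gaussian vector of $H_D$. Let $h_D\phi$ be the field that is harmonic in $D$ and equals $\phi$ elsewhere.

We denote by $\E^\eta_DF(\psi)$ the average of $F(\psi')$, over fields $\psi'$ equal to $\psi$ outside $D$, with density proportional to $e^{-\norm{\nabla^\eta\psi'}^2/2}$. This operation involves $\eta$ only on the edges touching $D$. It satisfies $\E^\eta_{D'}\E^\eta_D=\E^\eta_{D'}$ for $D\subset D'$, and it factorises over non-adjacent parts of $D$. We write $\E_D=\E^0_D$. Since $\nabla^\eta u$ is divergence free,
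\begin{equation}\label{eq:cond}
 \E^\eta_DF(u+\phi)=\E\big[F(u+h_D\phi+\zeta_D)\big].
\end{equation}

Substituting $\psi=pk$ turns the weight in \eqref{eq:dual} into $e^{-\frac{1-s}2\norm{\nabla^\eta\psi}^2}$. Moreover $\frac12\norm{\nabla^\eta\psi}^2=\sum_Bm_B(\nabla^\eta\psi)$, where $B$ runs over the 1-blocks of $\bar\Lambda_N$. Poisson summation now gives
\begin{equation}\label{eq:poisson}
 Z_N(\eta)=\mathcal N\,e^{-\frac12\norm{\nabla^\eta u}^2}\sum_{q\in\Z^{\Lambda}}\E^\eta_\Lambda\prod_Be^{V_{B,q}},\qquad
 V_{B,q}(\psi)=s\big(m_B(\nabla^\eta\psi)-\mu\big)+\frac{2\pi i}p\sum_{z\in B}q_z\psi_z,
\end{equation}
with $\mathcal N$ independent of $\eta$. The constant $\mu$ is arbitrary, and we choose it to be the bulk value of $\E\,m_B(\nabla\zeta_{B^{(2)}})$.

\section*{Part I. Renormalisation Group Analysis}
\addcontentsline{toc}{section}{Part I. Renormalisation Group Analysis}

\section{RG coordinate space}\label{sec:spaces}

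\subsection{Harmonic functions}

The mean value and difference estimates \cite[Section~6.3]{LL} state that, if $f$ is harmonic in $Q_r(z)$, then
\begin{equation}\label{eq:mean}
 |f|+r|\nabla f|\le Cr^{-1}\norm f_{\ell^2(Q_r(z))}\qquad\text{on }Q_{2r/3}(z).
\end{equation}

\begin{lemma}\label{lem:harm}
Let $z\in\bar\Lambda$ and $r\ge20$, with $r\le L^N$ in finite volume. If the field $h$ is harmonic in $Q_r(z)\cap\Lambda$, then $|\nabla h|\le Cr^{-1}\norm{\nabla h}_{Q_r(z)}$ on $Q_{r/2}(z)$. In the bulk we also have $|\nabla^2h|\le Cr^{-2}\norm{\nabla h}_{Q_r(z)}$ there.
\end{lemma}
\begin{proof}
In the bulk, apply \eqref{eq:mean} to the two partial differences of $h$. In finite volume, first extend $h|_{\bar\Lambda}$ by odd reflections in the four sides of the outermost layer, where $h$ vanishes. The reflections fold $Q_r(z)$ into $Q_r(z)\cap\bar\Lambda$ with bounded multiplicity. So the extension is harmonic in $Q_r(z)$, and its gradient has norm at most $C\norm{\nabla h}_{Q_r(z)}$ there.
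\end{proof}

\subsection{Regulators}

For finite sets of sites $S$ and $D$, define
\begin{equation}
 W_{S,D}(\phi)=e^{\frac12\mathsf q(\nabla h_D\phi)},\qquad
 \mathsf q(v)=\sup_{a\in H_D}\big(\kappa\norm{v+a}_S^2-\norm a^2\big).
\end{equation}
Then $\mathsf q$ is a quadratic form. Taking $a=0$ for a lower bound, and dropping the constraint on $a$ for an upper bound, we get
\begin{equation}\label{eq:q}
 \kappa\norm v_S^2\le\mathsf q(v)\le\tfrac19\norm v_S^2 .
\end{equation}
Note that $W_{S,\emptyset}(\phi)=e^{\frac\kappa2\norm{\nabla\phi}_S^2}$.

\begin{lemma}\label{lem:reg}
Let $D\subset D'$, $S\subset S'$ and $T=\E\norm{\nabla h_D\zeta_{D'}}_S^2$. Then
\[
 \E_{D'}W_{S,D}\le e^TW_{S',D'},\qquad \E\big[W_{S,D}(\zeta_{D'})^4\big]\le e^T .
\]
We always have $T\le2\,\#S$. If $D$ contains all sites of $\Lambda$ within distance $r$ of $S$, with $r$ as in Lemma~\ref{lem:harm}, then $T\le Cr^{-2}\,\#S$.
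\end{lemma}
\begin{proof}
The vector $\xi=\nabla h_D\zeta_{D'}$ is standard Gaussian in $H=H_{D'}\ominus H_D$. With $v=\nabla h_{D'}\phi$, Gaussian integration gives
\[
 \E_{D'}W_{S,D}(\phi)=\E\,e^{\frac12\mathsf q(v+\xi)}
 =\det(1-\mathsf q|_H)^{-1/2}\exp\Big(\tfrac12\sup_{a'\in H}\big(\mathsf q(v+a')-\norm{a'}^2\big)\Big).
\]
Since $H_{D'}=H\oplus H_D$, the last factor equals $W_{S,D'}(\phi)$, which is at most $W_{S',D'}(\phi)$. Similarly $\E\,W_{S,D}(\zeta_{D'})^4=\det(1-4\mathsf q|_H)^{-1/2}$. By \eqref{eq:q}, the eigenvalues of $4\mathsf q|_H$ are below $1/2$ and their sum is at most $T$. So both determinant factors are at most $e^T$.

Finally, $\E\,\xi(e)^2=\sup\{a(e)^2:a\in H,\ \norm a\le1\}\le1$. The elements of $H$ are gradients of fields that are harmonic in $D$. Under the last hypothesis, Lemma~\ref{lem:harm} therefore improves this bound to $Cr^{-2}$ for $e$ in $S$.
\end{proof}

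For a $j$-polymer $X$, let $W_j(X)=W_{X^{(1)},X^{(2)}}$. This function factorises over the components of $X$. By Lemma~\ref{lem:reg} with $r=L^j/8$, there is an absolute constant $C_1\ge1$ such that, whenever $D\supset X^{(2)}\cap\Lambda$ and $S\supset X^{(1)}$,
\begin{equation}\label{eq:W}
 \E_DW_j(X)\le C_1^{|X|}W_{S,D},\qquad \E\big[W_j(X,\zeta_D)^4\big]\le C_1^{|X|}.
\end{equation}

\subsection{Normed space}

An \emph{activity} at scale $j$ assigns to each connected $j$-polymer $X$ a real measurable function $K(X,\psi)$ of $\psi|_{X^{(3)}}$. We extend it to all polymers by taking the product over components, so that $K(\emptyset)=1$. Its norm is
\begin{equation}
 \norm K=\sup_{X\text{ connected}}\ \sup_\phi\ A^{|X|-1}\,\frac{|K(X,u+\phi)|}{W_j(X,\phi)} .
\end{equation}
In the bulk, we define the \emph{marginal activity} by
\[
 M_j(B,\phi)=m_B(\nabla h_{B^{(2)}}\phi)
\]
on single blocks, and by $0$ on all other connected polymers. By \eqref{eq:q}, $\norm{M_j}\le C$.

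\subsection{Localisation}

All contraction estimates for small polymers come from the next lemma.

\begin{lemma}\label{lem:loc}
Let $b$ be a $j$-block and let $D\supset b^{**}\cap\Lambda$. Let $F$ be a function of the field in $b^*$ with $\norm F_2:=(\E\,F(\zeta_D)^2)^{1/2}<\infty$, and assume that $F$ is periodic if $b^{**}\subset\Lambda$. For a field $f$, put
\[
 \Phi(f)=\E\,F(f+\zeta_D),\qquad r=p+\norm{\nabla f}_{b^{**}},\qquad
 \tau=p+\min_{\lambda\text{ affine}}\norm{\nabla(f-\lambda)}_{b^{**}} .
\]
\begin{enumerate}
\item[(i)] We have $|\Phi(f)-\Phi(0)|\le C\norm F_2\,r\,e^{Cr^2}$.
\item[(ii)] If $F$ is even, then $|\Phi(f)-\Phi(0)|\le C\norm F_2\,r^2e^{Cr^2}$.
\item[(iii)] Suppose that $\Lambda=\Z^2$, that $F$ is even, and that $F$ and $D$ are invariant under the quarter turn about the centre of $b$. Then there is a number $\sigma$, with $|\sigma|\le C\norm F_2$, such that for all $f$
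\[
 |\Phi(f)-\Phi(0)-\sigma\,m_b(\nabla f)|\le C\norm F_2\,(r^3+r\tau)\,e^{Cr^2}.
\]
It is the expectation of $F(\zeta_D)$ times a polynomial in $\zeta_D$ that does not depend on $F$ or $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b^{**}\subset\Lambda$, periodicity allows us to subtract a multiple of $p$ from $f$ so that its mean over $b^{**}$ lies in $[0,p)$. Otherwise $f$ vanishes on a whole side of $b^{**}$. In both cases the Poincar\'e inequality gives $\norm f_{\ell^2(b^{**})}\le CL^jr$.

Let $\chi$ be a cutoff that equals $1$ on $b^*$, is supported in the interior of $b^{**}$, and satisfies $|\nabla\chi|\le CL^{-j}$. Then $\Phi(f)=\Phi(\chi f)$, and $g=\nabla(\chi f)\in H_D$ satisfies $\norm g\le Cr$. Put $\xi_g=(g,\nabla\zeta_D)$, a centred Gaussian variable of variance $\norm g^2$. By the Cameron--Martin formula,
\[
 \Phi(f)=\E\big[F(\zeta_D)\,e^{\xi_g-\norm g^2/2}\big]=\sum_{k\ge0}\Phi_k(f),\qquad
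 \Phi_k(f)=\frac1{k!}\,\E\big[F(\zeta_D)\,{:}\xi_g^k{:}\big].
\]
The Hermite polynomials ${:}\xi_g^k{:}$ are orthogonal, with second moments $k!\norm g^{2k}$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:herm}
 \Big|\sum_{k\ge m}\Phi_k(f)\Big|\le\norm F_2\,\norm g^m\,e^{\norm g^2/2}.
\end{equation}
We have $\Phi_0=\Phi(0)$, and $\Phi_1=0$ if $F$ is even. So the cases $m=1,2$ give (i) and (ii).

For (iii), consider the functions $\lambda(z')=v\cdot(z'-z)$, where $z$ is the centre of $b$ and $v\in\mathbb R^2$. The map $v\mapsto\Phi_2(\lambda)$ is a quadratic form invariant under a quarter turn, so it is a multiple of $m_b(\nabla\lambda)=\frac12L^{2j}|v|^2$. This defines $\sigma$, and $|\sigma|\le C\norm F_2$ because $\norm{\nabla(\chi\lambda)}\le CL^j|v|$.

Now choose $\lambda$ to attain the minimum in $\tau$, and let $g'=\nabla(\chi\lambda)$. Since $\lambda$ has mean zero on $b^{**}$, the Poincar\'e inequality gives $\norm{g-g'}\le C\tau\le Cr$. Hence
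\[
 |\Phi_2(f)-\Phi_2(\lambda)|=\tfrac12\big|\E\big[F(\zeta_D)\,{:}\xi_{g-g'}\xi_{g+g'}{:}\big]\big|\le C\norm F_2\,r\tau .
\]
Also $|m_b(\nabla f)-m_b(\nabla\lambda)|\le Cr\tau$. Together with \eqref{eq:herm} for $m=3$, this proves (iii).
\end{proof}

We will apply the lemma to fields that are harmonic at the next scale. Let $z$ be the centre of $b$, let $S=Q_{L^{j+1}/8}(z)$, and suppose that $h$ is harmonic in $S\cap\Lambda$ with $\norm{\nabla h}_S\le t$. Then Lemma~\ref{lem:harm} gives
\begin{equation}\label{eq:scaling}
 \norm{\nabla h}_{b^{**}}\le Ct/L,\qquad\text{and in the bulk}\qquad
 \min_{\lambda\text{ affine}}\norm{\nabla(h-\lambda)}_{b^{**}}\le Ct/L^2 .
\end{equation}
Since $L$ is large, we also have
\begin{equation}\label{eq:absorb}
 (1+t)^3e^{Cr^2}\le Ce^{\kappa t^2/2}\qquad\text{whenever }r\le C(1+t)/L .
\end{equation}

\section{RG map}\label{sec:map}

\subsection{Initialisation}

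For a 1-polymer $X$, define
\begin{equation}\label{eq:K1}
 K_1(X)=\sum_{q\in\Z^{X\cap\Lambda}}\E^\eta_{X^{(2)}}\prod_{B\subset X}\big(e^{V_{B,q}}-\mathbf 1_{q|_B=0}\big).
\end{equation}
This is real, by the symmetry $q\mapsto-q$, and it factorises over components. In \eqref{eq:poisson}, write each factor as $(e^{V_{B,q}}-\mathbf 1_{q|_B=0})+\mathbf 1_{q|_B=0}$ and expand the product. This gives
\begin{equation}\label{eq:Z1}
 Z_N(\eta)=\mathcal N\,e^{-\frac12\norm{\nabla^\eta u}^2}\,\E^\eta_\Lambda\sum_XK_1(X).
\end{equation}
The sums converge absolutely by the proof of the next lemma.

\begin{lemma}\label{lem:init}
In every environment, $\norm{K_1}\le C_L\eps_1$. In the bulk, $\norm{K_1-sM_1}\le C_L\eps_1^2$, and $K_1(X,\phi)$ is continuous in $s$.
\end{lemma}
\begin{proof}
Fix $X$ and $q$. Put $D=X^{(2)}$ and $S=X^{(1)}$, and let $k_0$ be the number of blocks of $X$ on which $q$ vanishes. The product in \eqref{eq:K1} equals $e^{2\pi i(q,\psi)/p}f(\nabla^\eta\psi)$, where
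\[
 f(w)=\prod_{B\subset X}\big(e^{s(m_B(w)-\mu)}-\mathbf 1_{q|_B=0}\big).
\]
The function $f$ is entire. Since $|e^z-1|\le|z|e^{|z|}$ and $|s|\le\kappa/4$, it satisfies
\[
 |f(w)|\le C_L^{|X|}\,|s|^{k_0}\,e^{\frac\kappa4\norm w_S^2}\qquad\text{for complex }w .
\]

Let $a\in H_D$ be defined by $(a,\nabla\zeta)=\frac{2\pi}p(q,\zeta)$ for all $\zeta$ supported in $D$. Testing with $\zeta=q$ and using $\norm{\nabla q}^2\le8|q|^2$, we find $\norm a^2\ge\pi^2|q|^2/2p^2\ge4\beta|q|^2$. A shift of contour gives, for $\xi=\nabla\zeta_D$ and any real 1-form $w$,
\[
 \E\big[e^{i(a,\xi)}f(w+\xi)\big]=e^{-\norm a^2/2}\,\E\,f(w+\xi+ia).
\]
By \eqref{eq:cond}, we need this for $w=\nabla^\eta u+\nabla h_D\phi$. As $|\nabla^\eta u|\le1$ on every edge,
\[
 \norm{w+\xi+ia}_S^2\le2\norm{\nabla(h_D\phi+\zeta_D)}_S^2+C_L|X|+\norm a^2 .
\]
Hence the $q$-th term of $K_1(X,u+\phi)$ has modulus at most
\[
 C_L^{|X|}|s|^{k_0}e^{-\beta|q|^2}\,\E_DW_{S,\emptyset}(\phi)\le C_L^{|X|}|s|^{k_0}e^{-\beta|q|^2}\,W_1(X,\phi),
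\]
by Lemma~\ref{lem:reg}. Summing over $q$, block by block, gives
\[
 |K_1(X,u+\phi)|\le\big(C_L(|s|+e^{-\beta})\big)^{|X|}\,W_1(X,\phi).
\]
This proves the first claim, and it shows that polymers with $|X|\ge2$ contribute $O_L(\eps_1^2)$ to the norm.

For a single block in the bulk, the terms with $q\ne0$ sum to $O_L(e^{-\beta})W_1(B)$. By $|e^z-1-z|\le|z|^2e^{|z|}$ and Lemma~\ref{lem:reg}, the term $q=0$ equals
\[
 s\big(\E_{B^{(2)}}[m_B(\nabla\phi)]-\mu\big)+O_L(s^2)W_1(B)=sM_1(B)+O_L(s^2)W_1(B),
\]
where we used the choice of $\mu$. Continuity follows by dominated convergence.
\end{proof}

\subsection{Definition of the map}

In this subsection and the next, $K$ is an activity at scale $j$, the letters $b,X,Y$ refer to scale $j$, and $B,U,V$ refer to scale $j+1$.

\paragraph{Reblocking.}
If $Y$ is large, let $\pi Y$ be the smallest $(j+1)$-polymer containing it. If $Y$ is small, choose one of its blocks uniformly at random and let $\pi Y$ be the $(j+1)$-block containing it. The randomness serves only to preserve the lattice symmetries. For a general $X$, let $\pi X$ be the union of $\pi Y$ over its components, with independent choices. Each $\pi Y$ is connected, and
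\begin{equation}\label{eq:geom}
 X^{(3)}\subset(\pi X)^{(1)},\qquad |\pi Y|\le|Y|/2\quad\text{for large }Y .
\end{equation}
The inclusion holds because $16L^j\le L^{j+1}/8$. For the inequality, visit all blocks of $Y$ by a walk of length at most $2|Y|$. Any $L$ consecutive blocks of the walk meet at most four $(j+1)$-blocks, so $|\pi Y|\le8|Y|/L+4\le|Y|/2$.

The small polymers are collected in the functions
\[
 F_b=\sum_{Y\supset b,\ Y\text{ small}}\frac{K(Y)}{|Y|},
\]
which depend only on the field in $b^*$. The number of terms is an absolute constant. So \eqref{eq:W} shows that, in the notation of Lemma~\ref{lem:loc},
\begin{equation}\label{eq:Fb}
 \norm{F_b(u+\cdot)}_2\le C\norm K .
\end{equation}

\paragraph{Extraction.}
We will extract the value of the small polymers at a reference field that sees only the nearby vortices. Let $\psi_B$ be the function on the square $B^{(3)}$ that vanishes at the centre of $B$ and satisfies
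\begin{equation}\label{eq:psiB}
 \nabla^\eta\psi_B=p\sum_{w\text{ in }B^{(3)}}d\eta(w)\,\alpha_w .
\end{equation}
It exists because the right-hand side has the same circulation as $p\eta$ in this square. If $\eta=0$ on $B^{(3)}$, then $\psi_B=0$. By \eqref{eq:Nlarge}, this is the case whenever $B^{(3)}\not\subset\Lambda$.

The function $\psi_B-u$ is harmonic in $B^{(2)}\cap\Lambda$. The vortices omitted from \eqref{eq:psiB} are at distance at least $L^{j+1}/5$ from $B^{(1)}$. So \eqref{eq:alpha} and \eqref{eq:Nlarge} give $\norm{\nabla(\psi_B-u)}_{B^{(1)}}\le Cp|n|$, and hence
\begin{equation}\label{eq:ref}
 W_{j+1}(B,\psi_B-u)\le C .
\end{equation}

\begin{definition}
Let $c(B)=\sum_{b\subset B}\E^\eta_{B^{(2)}}F_b(\psi_B)$. The \emph{RG map} $K\mapsto K_+$ is given by
\begin{equation}\label{eq:map}
 K_+(V)=\prod_{B\subset V}\frac1{1+c(B)}\ \sum_X\sum_{U\subset V}\Prob(\pi X=U)\prod_{B\subset V\setminus U}\big(-c(B)\big)\ \E^\eta_{V^{(2)}}K(X).
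\end{equation}
The linear map $\cL$ is given on single blocks by
\[
 \cL K(B)=\sum_{b\subset B}\E^\eta_{B^{(2)}}F_b-c(B),
\]
and $\cL K$ vanishes on all other connected polymers.
\end{definition}

\subsection{Estimate on the map}

\begin{proposition}\label{prop:step}
Suppose that $\norm K$ is sufficiently small, depending only on $L$. Then $|c(B)|\le CL^2\norm K\le\frac12$, the function $K_+$ is an activity at scale $j+1$, and
\begin{equation}\label{eq:nonlin}
 \norm{K_+-\cL K}\le L^{-1}\norm K+C_L\norm K^2 .
\end{equation}
In finite volume,
\begin{equation}\label{eq:identity}
 \E^\eta_\Lambda\sum_XK(X)=\prod_B\big(1+c(B)\big)\ \E^\eta_\Lambda\sum_VK_+(V).
\end{equation}
\end{proposition}
\begin{proof}
Write $\eps=\norm K$. If $X$ contributes to $K_+(V)$, then \eqref{eq:cond}, \eqref{eq:W} and \eqref{eq:geom} give
\begin{equation}\label{eq:EK}
 \big|\E^\eta_{V^{(2)}}K(X)\big|(u+\phi)\le W_{j+1}(V,\phi)\prod_{Y}\eps A\,(C_1/A)^{|Y|},
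\end{equation}
where $Y$ runs over the components of $X$. With \eqref{eq:ref}, this shows that $|c(B)|\le CL^2\eps$ and $\norm{\cL K}\le CL^2\eps$.

By \eqref{eq:geom}, each component of $X$ lies in $V_i^{(1)}$ for a unique component $V_i$ of $V$, and it is sent by $\pi$ into $V_i$. Conversely, polymers sent into different components of $V$ are never adjacent. Since $\E^\eta_{V^{(2)}}$ factorises over the $V_i$, so does $K_+(V)$. It depends only on the field in $V^{(3)}$. The identity \eqref{eq:identity} follows from $\E^\eta_\Lambda\E^\eta_{V^{(2)}}=\E^\eta_\Lambda$ and the fact that, for each $U$,
\[
 \sum_{V\supset U}\ \prod_{B\not\subset V}\big(1+c(B)\big)\prod_{B\subset V\setminus U}\big(-c(B)\big)=1 .
\]

To prove \eqref{eq:nonlin}, let $V$ be connected. The \emph{pieces} of a term $(X,U)$ in \eqref{eq:map} are the components of $X$ and the blocks of $V\setminus U$. There are at most $2^{(9L^2+1)|V|}$ terms, and the prefactor is at most $2^{|V|}$. Set
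\[
 \nu=2^{9L^2+2},\qquad A=(C_1^2\nu L)^2 .
\]
The number of terms, the prefactor and the weight $A^{|V|-1}$ in the norm together cost at most $(\nu A)^{|V|}$. We distribute this factor among the pieces, using $|V|\le|V\setminus U|+\sum_Y|\pi Y|$. By \eqref{eq:EK}, each small component and each block of $V\setminus U$ then carries a factor at most $C_L\eps\le1$. By \eqref{eq:geom}, each large component carries at most
\[
 \eps A\,(C_1^2\nu/A)^{|Y|/2}\le\eps A^{1-|Y|/4}\le\eps/L .
\]
So the terms that have a large piece or at least two pieces contribute, all together, at most $\max\{\eps/L,(C_L\eps)^2\}$ to the norm.

Any other term has a single piece, which is a small polymer or a block, and then $V$ is a block $B$. These terms sum to $(1+c(B))^{-1}\cL K(B)$, which differs from $\cL K(B)$ by $O_L(\eps^2)W_{j+1}(B)$.
\end{proof}

\subsection{Gauge invariance}

The \emph{flow} in a given environment is the sequence $K_{j+1}=(K_j)_+$ started from \eqref{eq:K1}, continued for as long as Proposition~\ref{prop:step} applies. For a $j$-block $B$ with $j\ge2$, the constant $c(B)$ is the one computed from $K_{j-1}$.

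\begin{lemma}\label{lem:gauge}
Let $X$ be a connected $j$-polymer. Let $K$ and $K'$ be the flows in two environments $(\Lambda,\eta)$ and $(\Lambda',\eta')$, with the same $\beta$ and $s$, both defined up to scale $j$.
\begin{enumerate}
\item[(i)] If $\Lambda=\Lambda'$ and $\eta=\eta'=0$ on $X^{(3)}$, then $K_j(X)=K_j'(X)$, and this function is even.
\item[(ii)] If $X^{(3)}\subset\Lambda\cap\Lambda'$, and $\eta=\eta'+\nabla k$ on $X^{(3)}$ for an integer valued function $k$, then
\[
 K_j(X,\psi)=K_j'(X,\psi+pk).
\]
In particular, $K_j(X)$ is periodic whenever $X^{(3)}\subset\Lambda$.
\end{enumerate}
In both cases, if $X$ is a block and $j\ge2$, then $c(X)=c'(X)$.
\end{lemma}
\begin{proof}
We prove (ii) by induction on $j$. The substitution $\psi'=\psi+pk$ gives $\nabla^{\eta'}\psi'=\nabla^\eta\psi$, so it carries $\E_D^\eta$ to $\E_D^{\eta'}$ for $D\subset X^{(2)}$. It does not change $e^{2\pi i\psi_z/p}$. This settles $j=1$.

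For the inductive step, let $B$ be a block of $X$ with centre $z$. The right-hand side of \eqref{eq:psiB} is the same in the two environments, so $\psi_B'=\psi_B+p(k-k(z))$. The inductive hypothesis, applied with $k-k(z)$, gives $c(B)=c'(B)$. The claim for $K_j(X)$ now follows from \eqref{eq:map} and \eqref{eq:geom}.

The same induction proves (i), because $\E_D$ preserves evenness and \eqref{eq:K1} is invariant under $(\psi,q)\mapsto(-\psi,-q)$ when $\eta=0$.
\end{proof}

\section{Bulk RG flow}\label{sec:bulk}

In this section $\Lambda=\Z^2$ and $\eta=0$, so that $u=\psi_B=0$. An activity at scale $j$ is \emph{symmetric} if it is even, periodic, and invariant under the lattice automorphisms that preserve the $j$-blocks. The activities $K_1$ and $M_j$ are symmetric, and the RG map preserves this property.

\subsection{Linearisation}

\begin{lemma}\label{lem:lin}
We have $\cL M_j=M_{j+1}$. There is an absolute constant $C_2$ such that, for every symmetric activity $R$ at scale $j$, there is a number $\sigma(R)$ with
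\[
 |\sigma(R)|\le C_2\norm R,\qquad \norm{\cL R-\sigma(R)M_{j+1}}\le CL^{-1}\norm R .
\]
\end{lemma}
\begin{proof}
For $D\subset B^{(2)}$, we have $h_D(h_{B^{(2)}}\phi+\zeta_{B^{(2)}})=h_{B^{(2)}}\phi+h_D\zeta_{B^{(2)}}$, and the last term is centred. So, for $b\subset B$,
\begin{equation}\label{eq:marg}
 \E_{B^{(2)}}\big[m_b(\nabla h_D\phi)\big]=m_b(\nabla h_{B^{(2)}}\phi)+\const .
\end{equation}
Take $D=b^{(2)}$, sum over $b\subset B$, and subtract the value at $\phi=0$. This gives $\cL M_j=M_{j+1}$.

Now form $F_b$ from $R$. We first integrate over a square centred on $b$, so that the coefficient $\sigma$ does not depend on the position of $b$. Let $z$ be the centre of $b\subset B$, and put
\[
 S=Q_{L^{j+1}/8}(z)\subset B^{(1)},\qquad D=Q_{L^{j+1}/4}(z)\subset B^{(2)},\qquad t=\norm{\nabla h_D\phi}_S .
\]
Apply Lemma~\ref{lem:loc}(iii) to $F=F_b$ and $f=h_D\phi$. By \eqref{eq:scaling} and $p\le L^{-2}$, we have $r\le C(1+t)/L$ and $\tau\le C(1+t)/L^2$. Using \eqref{eq:Fb}, \eqref{eq:absorb} and \eqref{eq:q}, we obtain
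\[
 \E_DF_b(\phi)=\const+\sigma\,m_b(\nabla h_D\phi)+O\big(L^{-3}\norm R\big)W_{S,D}(\phi).
\]
Here $|\sigma|\le C_2\norm R$, and $\sigma=:\sigma(R)$ is the same for all $b$ by translation invariance.

Lemma~\ref{lem:reg} gives $\E_{B^{(2)}}W_{S,D}\le CW_{j+1}(B)$. We apply $\E_{B^{(2)}}$ to the last display, use \eqref{eq:marg}, and sum over the $L^2$ blocks $b\subset B$. The result is
\[
 \cL R(B)-\sigma M_{j+1}(B)=\const+O\big(L^{-1}\norm R\big)W_{j+1}(B).
\]
At $\phi=0$ the left-hand side vanishes and $W_{j+1}(B)=1$. So the constant is $O(L^{-1}\norm R)$ as well.
\end{proof}

\subsection{Choice of the effective temperature}

\begin{proposition}\label{prop:tune}
For each $\beta\ge\beta_0$ there is $s\in[-\eps_1,\eps_1]$ such that the bulk flow $K_j^\bulk$ exists at all scales and satisfies $\norm{K_j^\bulk}\le C\eps_j$.
\end{proposition}
\begin{proof}
Write $K_j=s_jM_j+R_j$, where $s_1=s$ and $s_{j+1}=s_j+\sigma(R_j)$. We construct nested compact intervals $I_j$ such that $s\mapsto s_j$ maps $I_j$ onto $[-\eps_j,\eps_j]$, and $\norm{R_j}\le\eps_j/2C_2$ for $s\in I_j$. These properties imply $\norm{K_j}\le C\eps_j$ on $I_j$. By Lemma~\ref{lem:init}, we may take $I_1=[-\eps_1,\eps_1]$.

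Suppose that $I_j$ has been constructed, and let $s\in I_j$. Since $\cL M_j=M_{j+1}$,
\[
 R_{j+1}=(K_{j+1}-\cL K_j)+\big(\cL R_j-\sigma(R_j)M_{j+1}\big).
\]
Proposition~\ref{prop:step} and Lemma~\ref{lem:lin} give
\[
 \norm{R_{j+1}}\le(CL^{-1}+C_L\eps_1)\,\eps_j\le\eps_{j+1}/2C_2,\qquad |s_{j+1}-s_j|\le\eps_j/2 ,
\]
provided that first $L$ and then $\beta_0$ are large.

Each $K_i(X,\phi)$ with $i\le j$ is continuous in $s\in I_j$, by Lemma~\ref{lem:init}, \eqref{eq:map} and dominated convergence. So is $s_{j+1}$, by the last sentence of Lemma~\ref{lem:loc}. Since $s_j$ takes both values $\pm\eps_j$, the range of $s_{j+1}$ contains $[-\eps_j/2,\eps_j/2]\supset[-\eps_{j+1},\eps_{j+1}]$. Hence some compact subinterval $I_{j+1}\subset I_j$ is mapped onto $[-\eps_{j+1},\eps_{j+1}]$. Finally, take $s\in\bigcap_jI_j$.
\end{proof}

We fix this value of $s$, which depends only on $\beta$, and set
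\begin{equation}\label{eq:betaeff}
 \betaeff=p^{-2}=\beta(1-s),\qquad\text{so that}\qquad|\betaeff-\beta|\le\beta e^{-\beta/2}.
\end{equation}

\section*{Part II. Analysis of the Point Defects}
\addcontentsline{toc}{section}{Part II. Analysis of the Point Defects}

\section{Observable RG flow}\label{sec:obs}

No further tuning is needed in finite volume. Small polymers away from the vortices and the boundary are copies of bulk ones, and the others are few enough to contract.

\begin{proposition}\label{prop:obs}
In both environments $(\Lambda_N,\eta_{xy})$ and $(\Lambda_N,0)$, the flow exists up to scale $N-1$. It satisfies $\norm{K_j}\le C_L\eps_j$, and $|c(B)|\le C_L\eps_j$ for every $j$-block $B$ with $j\ge2$.
\end{proposition}
\begin{proof}
Let $j\le N-2$ and suppose that $K_j$ has been constructed. We first show that
\begin{equation}\label{eq:obslin}
 \norm{\cL K_j}\le CL^{-1}\norm{K_j}+CL^2\norm{K_j^\bulk}.
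\end{equation}
Fix a $(j+1)$-block $B$, and put $D=B^{(2)}$, $h=h_D\phi$ and $t=\norm{\nabla h}_{B^{(1)}}$. For $b\subset B$, let
\[
 \Psi_b(\phi)=\E^\eta_DF_b(u+\phi)=\E\,F_b(u+h+\zeta_D).
\]
By \eqref{eq:scaling}, $\norm{\nabla h}_{b^{**}}\le Ct/L$. If no vortex is within $\ell^\infty$-distance $50L^j$ of the centre of $b$, then \eqref{eq:alpha} and \eqref{eq:Nlarge} also give
\begin{equation}\label{eq:usmall}
 \norm{\nabla^\eta u}_{b^{**}}\le Cp|n|\le CL^{-2}.
\end{equation}
We apply Lemma~\ref{lem:loc} in three cases. In each of them $r\le C(1+t)/L$, so that $(1+t)^3e^{Cr^2}\le CW_{j+1}(B,\phi)$ by \eqref{eq:absorb} and \eqref{eq:q}. Below, ``$\const$'' means independent of $\phi$.

\emph{Case 1: a vortex is within distance $50L^j$ of the centre of $b$.} There are at most $C$ such blocks. By \eqref{eq:Nlarge} we have $b^{**}\subset\Lambda$, so $F=F_b(u+\cdot)$ is periodic. Lemma~\ref{lem:loc}(i) with $f=h$, together with \eqref{eq:Fb}, gives
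\[
 \Psi_b=\const+O\big(L^{-1}\norm{K_j}\big)W_{j+1}(B).
\]

\emph{Case 2: $b^{**}\not\subset\Lambda$.} There are at most $CL$ such blocks in $B$. By \eqref{eq:Nlarge}, $\eta=0$ on $b^{**}$ and \eqref{eq:usmall} holds. The function $F_b$ is even by Lemma~\ref{lem:gauge}(i). Since $\log W_j(Y)$ is a non-negative quadratic form,
\[
 W_j(Y,\zeta_D-u)\le W_j(Y,\zeta_D)^2\,W_j(Y,u)^2 .
\]
For small $Y\supset b$, we have $W_j(Y,u)\le C$ by \eqref{eq:usmall}, as $u$ is harmonic in $Y^{(2)}\cap\Lambda$. So $\norm{F_b}_2\le C\norm{K_j}$ by \eqref{eq:W}. Lemma~\ref{lem:loc}(ii) with $F=F_b$ and $f=u+h$ gives
\[
 \Psi_b=\const+O\big(L^{-2}\norm{K_j}\big)W_{j+1}(B).
\]

\emph{Case 3: all other blocks.} The square $b^{**}$ lies in $\Lambda$ and contains no vortex, so $\eta=\nabla k$ on it for an integer valued $k$. By Lemma~\ref{lem:gauge}(ii), $F_b(\psi)=F_b^\bulk(\psi+pk)$. We apply Lemma~\ref{lem:loc}(i) with $F=F_b^\bulk$ and $f=u+pk+h$, whose gradient on $b^{**}$ is $\nabla^\eta u+\nabla h$. This gives
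\[
 \Psi_b=\const+O\big(\norm{K_j^\bulk}\big)W_{j+1}(B).
\]

By definition, $\cL K_j(B,u+\phi)=\sum_{b\subset B}\big(\Psi_b(\phi)-\Psi_b(\psi_B-u)\big)$. The constants cancel in this difference, and \eqref{eq:obslin} follows from \eqref{eq:ref}.

We now show by induction that $\norm{K_j}\le\Theta\eps_j$, for a large constant $\Theta=\Theta(L)$. The case $j=1$ is Lemma~\ref{lem:init}. By \eqref{eq:nonlin}, \eqref{eq:obslin} and Proposition~\ref{prop:tune},
\[
 \norm{K_{j+1}}\le\big(CL^{-1}\Theta+C_L\Theta^2\eps_1+CL^2\big)\eps_j\le\Theta L^{-1/2}\eps_j=\Theta\eps_{j+1},
\]
provided that $L$, $\Theta$ and $\beta_0$ are chosen large, in this order. The bound on $c(B)$ follows from Proposition~\ref{prop:step}.
\end{proof}

\section{Final integral and proof of the main theorem}\label{sec:final}

Let $c(B)$ and $c^0(B)$ be the constants extracted in the environments $(\Lambda_N,\eta_{xy})$ and $(\Lambda_N,0)$, and put
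\[
 \Delta_j=\sum_{j\text{-blocks }B}\log\frac{1+c(B)}{1+c^0(B)},\qquad 2\le j\le N-1 .
\]

\begin{lemma}\label{lem:Delta}
We have $|\Delta_j|\le C_L\eps_j$. There are functions $\delta_j^\pm$ on plaquettes, depending only on $j$, $\beta$ and $n$, such that $|\delta_j^\pm|\le C_L\eps_j$ and
\[
 \Delta_j=\delta_j^+(x)+\delta_j^-(y)\qquad\text{whenever }2L^j\le|x-y|_\infty .
\]
\end{lemma}
\begin{proof}
Suppose that the square $B^{(3)}$ contains no vortex. If it lies in $\Lambda$, then $\eta$ is the gradient of an integer valued function on it. Otherwise $\eta$ vanishes on it, by \eqref{eq:Nlarge}. In either case $c(B)=c^0(B)$ by Lemma~\ref{lem:gauge}. Each vortex lies in at most four of the squares $B^{(3)}$, so the first claim follows from Proposition~\ref{prop:obs}.

If $2L^j\le|x-y|_\infty$, no square $B^{(3)}$ contains both vortices. Let $\delta_j^+(x)$ and $\delta_j^-(y)$ be the contributions of the squares containing $x$ and $y$ respectively. These squares lie in $\Lambda$. Two integer 1-forms with the same circulation in a square differ there by the gradient of an integer valued function. So, by Lemma~\ref{lem:gauge}(ii), $\delta_j^+(x)$ does not depend on $y$, on the choice of $\eta_{xy}$, or on $N$, and similarly for $\delta_j^-(y)$. Placing the other vortex far away and taking $N$ large defines $\delta_j^\pm$ for every $j\ge2$ and every plaquette. The bound again follows from Proposition~\ref{prop:obs}.
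\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At scale $N-1$ there are only $2^{L^2}$ polymers, and $W_{S,\Lambda}=1$ because $h_\Lambda\phi=0$. So \eqref{eq:W} and Proposition~\ref{prop:obs} give, in both environments,
\[
 \E^\eta_\Lambda\sum_XK_{N-1}(X)=1+O_L(\eps_{N-1}).
\]
Combining this with \eqref{eq:dual}, \eqref{eq:Z1} and \eqref{eq:identity}, we obtain
\[
 \log G_N(x,y)=-\tfrac12\norm{\nabla^\eta u}^2+\sum_{j=2}^{N-1}\Delta_j+O_L(\eps_{N-1}).
\]

Let $\delta^\pm=\sum_{j\ge2}\delta_j^\pm$, which are bounded functions. The sum of $\eps_j$ over the scales with $2L^j>|x-y|_\infty$ is $O_L(|x-y|^{-1/2})$. Letting $N\to\infty$ and using Lemmas~\ref{lem:back} and~\ref{lem:Delta}, we find
\begin{equation}\label{eq:almost}
 \log G(x,y)+\frac{p^2n^2}2\norm{\alpha_x-\alpha_y}^2=\delta^+(x)+\delta^-(y)+O_L\big(|x-y|^{-1/2}\big).
\end{equation}

It remains to see that $\delta^\pm$ do not depend on the position relative to the blocks. The left-hand side of \eqref{eq:almost} depends only on $x-y$. Hence, for every lattice vector $w$,
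\[
 \delta^+(x+w)-\delta^+(x)=-\lim_{y\to\infty}\big(\delta^-(y+w)-\delta^-(y)\big).
\]
This increment does not depend on $x$. It must vanish, since $\delta^+$ is bounded. So $\delta^+$ is constant, and by the same argument so is $\delta^-$.

Inserting \eqref{eq:alpha} and \eqref{eq:betaeff} into \eqref{eq:almost} now gives
\[
 \log G(x,y)=-\frac{n^2}{2\pi\betaeff}\log|x-y|+\log C(\beta,n)+O_L\big(|x-y|^{-1/2}\big)
\]
for some $C(\beta,n)>0$. Since $L$ is an absolute constant, this proves the theorem.
\end{proof}

\end{document}
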